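\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\blacksquare$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}

\title{A computer-free classification of $P_8$-free\\ minimal obstructions to $C_5$-coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $C_5$-coloring of a graph is a homomorphism to the cycle on five vertices. A minimal obstruction is a graph that has no such coloring, but has one after any vertex is deleted. Goedgebeur, Jooken, Okrasa, Rz\k{a}\.zewski, and Schaudt [MFCS 2024 Proc.] used an exhaustive computer search to show that exactly 19 minimal obstructions have no induced path on eight vertices.

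We give a self-contained proof that needs no computer. The main step finds a vertex whose neighborhood avoids three consecutive colors in some coloring of the remaining graph. One recoloring then produces a cycle all of whose chords have length $4$ modulo $5$. Apart from the triangle, six obstructions arise from such cycles of length 8 and twelve from cycles of length 13. Longer cycles are impossible.

\bigskip\noindent\textbf{Keywords:} graph homomorphism, critical graphs, forbidden induced paths

\smallskip\noindent\textbf{MSC 2020:} 05C15, 05C75
\end{abstract}

\section{Introduction}
An \emph{$H$-coloring} of a graph $G$ is a map $V(G)\to V(H)$ that sends edges to edges. For complete graphs $H$ this is ordinary graph coloring. For every non-bipartite $H$, deciding whether an $H$-coloring exists is \textsf{NP}-complete~\cite{HN}, so one asks what happens when the input is restricted.

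\paragraph{Coloring graphs with no long induced paths.}
A graph is \emph{$P_t$-free} if it has no induced path on $t$ vertices. Chudnovsky et al.~\cite{CHRSZ} showed that $C_5$-colorability of $P_9$-free graphs can be decided in polynomial time. A finer question is whether non-colorability always has a witness of bounded size. Call a graph a \emph{minimal obstruction to $H$-coloring} if it is not $H$-colorable while all its proper induced subgraphs are. For 3-coloring, the $P_t$-free minimal obstructions form a finite family precisely when $t\le 6$~\cite{CGSZ}.

\paragraph{Minimal obstructions to $C_5$-coloring.}
Kami\'nski and Pstrucha~\cite{KP} proved that for $H=C_5$ the family is finite when $t=7$. Goedgebeur, Jooken, Okrasa, Rz\k{a}\.zewski, and Schaudt~\cite{GJORS} showed that it is infinite when $t=13$, and determined it for $t=8$.

\begin{theorem}[\cite{GJORS}]\label{thm:main}
Up to isomorphism, exactly 19 minimal obstructions to $C_5$-coloring are $P_8$-free. They are the graphs listed in Section~\ref{sec:prelim}.
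\end{theorem}

Their proof has two parts. A generation program finds all obstructions that contain one of four graphs glued from two 5-cycles, and a case analysis colors the triangle-free graphs that contain none of the four. We know of no other proof.

\paragraph{Our contribution.}
We prove Theorem~\ref{thm:main} by hand, including the verification that the 19 graphs have the claimed properties. The proof uses no external result.

Let us outline it. Let $G\neq K_3$ be a $P_8$-free minimal obstruction. We do not try to understand the whole structure of $G$. We only show that it has a \emph{good} vertex $v$: in some coloring of $G-v$, the neighbors of $v$ do not receive three consecutive colors. An attempt to extend this coloring to $v$ gives a cycle $Z$ of length $n\equiv3\pmod5$ whose chords all have length $4$ modulo $5$. If $n=8$, then $G$ maps to the Wagner graph, and this map leaves six possibilities for $G$. If $n\ge13$, we need to look only at the vertices of $Z$. A few explicit induced paths show that $n=13$ and leave twelve sets of chords.

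Several ingredients come from earlier work. Recoloring the vertices reachable by directed paths goes back to Minty~\cite{Minty} and is standard for circular colorings~\cite{Guichard,Zhu}; see~\cite{MW} for cycles of prescribed length in critical graphs. Propagating forced colors from a shortest odd cycle, and collapsing the remaining components to edges, are techniques of~\cite{KP}; see also~\cite{BCMSSZ}. Claim~\ref{cl:five} can also be derived from the work of Chudnovsky and Stacho~\cite{CS}. The cycle $Z$ with all its possible chords is one of the graphs $G_{5,p}$ of~\cite{GJORS}, which generalize a construction of Pokrovskiy (see~\cite{CGSZ}). The idea of excluding induced paths in these graphs by means of induced matchings is also from~\cite{GJORS}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and lists the 19 graphs. Section~\ref{sec:cycle} constructs the cycle $Z$. Sections~\ref{sec:eight} and~\ref{sec:long} treat $n=8$ and $n\ge13$, respectively. Section~\ref{sec:verify} completes the proof.

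\section{Preliminaries}\label{sec:prelim}
From now on \emph{coloring} means $C_5$-coloring. The colors are the elements of $\Z_5$, and the ends of every edge must get consecutive colors. The length of a path or walk is its number of edges. Put $\Gamma_i=\{i-2,i,i+2\}$. We use the following facts freely.
\begin{itemize}
\item A walk that starts in color $i$ is in $\Gamma_i$ after two steps, and is not in color $i$ after three steps.
\item A path of length $\ell\le4$ from color $i$ to color $i+\ell$ is colored $i,i+1,\dots,i+\ell$. Hence a 5-cycle has only one coloring, up to automorphisms of $C_5$.
\item A partial coloring extends to a vertex $v$ if and only if no two neighbors of $v$ have consecutive colors.
\end{itemize}

Throughout Sections~\ref{sec:cycle}--\ref{sec:long}, $G$ is a $P_8$-free minimal obstruction other than $K_3$. Thus $G$ is connected and triangle-free, and every non-colorable subgraph of $G$ is spanning. Also, $G$ has no homomorphism to a proper induced subgraph. In particular, distinct vertices have distinct neighborhoods, which gives the following.

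\begin{observation}\label{obs:parity}
If two cycles of $G$ differ by the replacement of one vertex, then some vertex of $G$ has an odd number of neighbors on one of them.
\end{observation}

\paragraph{The 19 graphs.}
The first graph is $K_3$. Let $Q$ be the cycle $z_0z_1\dots z_7$ with the chord $z_0z_4$. Up to automorphisms of $C_5$, its only coloring gives $z_0,\dots,z_7$ the colors
\begin{equation}\label{eq:fold}
0,\,1,\,2,\,3,\,4,\,3,\,2,\,1.
\end{equation}
So the following six \emph{small graphs} are not colorable (see Figure~\ref{fig:small}):
\begin{itemize}
\item the four graphs obtained from an 8-cycle by adding at least two chords $z_iz_{i+4}$;
\item $O_9$, which is $Q$ with a new path of length 2 from $z_2$ to $z_7$;
\item $O_{10}$, which is $Q$ with a new path of length 3 from $z_2$ to $z_6$.
\end{itemize}

\begin{figure}[ht]
\centering
\newcommand{\baseQ}{%
\foreach \i in {0,...,7}{
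\coordinate (z\i) at ({90-45*\i}:1);
\fill (z\i) circle (1.6pt);
\node at ({90-45*\i}:1.3) {\small $z_{\i}$};}
\draw (z0)--(z1)--(z2)--(z3)--(z4)--(z5)--(z6)--(z7)--(z0)--(z4);}
\begin{tikzpicture}\baseQ\end{tikzpicture}\qquad
\begin{tikzpicture}\baseQ
\fill (0.35,0.15) circle (1.6pt);
\draw (z2)--(0.35,0.15)--(z7);
\end{tikzpicture}\qquad
\begin{tikzpicture}\baseQ
\fill (0.4,0) circle (1.6pt);
\fill (-0.4,0) circle (1.6pt);
\draw (z2)--(z6);
\end{tikzpicture}
\caption{From left to right: $Q$, $O_9$, and $O_{10}$.}\label{fig:small}
\end{figure}

For $M\subseteq\Z_{13}$, let $H_M$ be the graph on $\Z_{13}$ with all \emph{long} edges $\{i,i+3\}$ and with the \emph{short} edges $\{i,i+1\}$ for $i\notin M$. Two sets are \emph{equivalent} if a map $i\mapsto\pm i+c$ takes one to the other. Equivalent sets give isomorphic graphs. The last twelve graphs are the $H_M$ with $M$ in the following family $\cM$:
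\begin{gather*}
\emptyset,\quad\{0\},\quad\{0,1\},\quad\{0,5\},\quad\{0,6\},\quad\{0,1,6\},\quad\{0,1,7\},\quad\{0,1,6,7\},\\
\{0,3,8\},\qquad\{\pm1,\pm6\},\qquad B=\{0,\pm1,\pm4\},\qquad B\cup\{5,6\}.
\end{gather*}

\section{Finding a cycle with restricted chords}\label{sec:cycle}

\subsection{Good vertices}
A vertex $v$ is \emph{good} if $G-v$ has a coloring in which $N(v)$ does not receive three consecutive colors. Equivalently, the colors on $N(v)$ all lie in one set $\Gamma_i$.

\begin{lemma}\label{lem:good}
The graph $G$ has a good vertex.
\end{lemma}
\begin{proof}
Suppose not. Then every vertex has degree at least 3.

\begin{claim}\label{cl:five}
The graph $G$ contains a 5-cycle.
\end{claim}
\begin{claimproof}
Otherwise, as $G$ is $P_8$-free and not bipartite, its shortest odd cycles have length~7. A vertex with several neighbors on a 7-cycle then has exactly two, at distance 2 along the cycle. As $G$ is connected and is not a 7-cycle, Observation~\ref{obs:parity} gives a 7-cycle $c_0\dots c_6$ and a vertex $a$ whose only neighbor on it is $c_0$.

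There is no closed walk of length 5. So no neighbor of $a$ is adjacent to $c_2$ or $c_5$, and at most one of $c_3,c_4$ has a neighbor in $N(a)$. By symmetry, $c_4$ has none. For $y\in N(a)\setminus\{c_0\}$ the path $(y,a,c_0,\dots,c_5)$ is not induced, so $y$ is adjacent to $c_1$ or $c_3$. Thus every neighbor of $a$ reaches $c_2$ in two steps in $G-a$, and $a$ is good.
\end{claimproof}

Starting from a 5-cycle, we grow a set $S$ together with a coloring $\varphi$ of $G[S]$. Let $S_i$ be the set of vertices of color $i$. For $x\notin S$, let $J(x)$ be the set of colors of its neighbors in $S$.
\begin{itemize}
\item A \emph{clash} is a vertex $x\notin S$ with two consecutive colors in $J(x)$, or an edge $xy$ of $G-S$ with $J(x)\cap J(y)\ne\emptyset$.
\item An \emph{ear} is a path of length $\ell\in\{2,3,4\}$ from some $S_i$ to $S_{i+\ell}$ whose inner vertices lie outside $S$.
\end{itemize}
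If there is no clash and no ear of length 2, then $|J(x)|\le1$ for all $x\notin S$. If there is no ear of length 3 either, then adjacent vertices with $J(x)=\{i\}$ and $J(y)=\{j\}$ satisfy $j=i\pm1$. In that situation the middle vertex of an ear of length 4 has no neighbor in $S$.

While there is an ear and no clash, add the inner vertices of a shortest ear to $S$, with colors $i+1,\dots,i+\ell-1$. By the previous paragraph, $\varphi$ remains a coloring. Two further properties are maintained:
\begin{enumerate}
\item[(S1)] $\varphi$ is the only coloring of $G[S]$, up to automorphisms of $C_5$;
\item[(S2)] $G[S\setminus S_j]$ is connected for every $j$.
\end{enumerate}
The first holds because the colors on an ear are forced. The second holds because these colors are distinct, so deleting $S_j$ removes at most one vertex of the ear.

\paragraph{Case 1: the process stops with a clash.}
By (S1) and minimality, $G$ consists of $S$ and the one or two vertices of the clash. The initial 5-cycle has no clash, as $G$ is triangle-free. Let $I$ be the set of vertices added last. Then $S'=S\setminus I$ had no clash.

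Suppose that some vertex $v$ is a clash. As $v$ is not good, $J(v)\supseteq\{i-1,i,i+1\}$ for some $i$. The vertex $v$ sees no two consecutive colors in $S'$, and none in $I$ by triangle-freeness. So it sees $i$ in one of these sets and both $i\pm1$ in the other. If it sees $i\pm1$ in $S'$, then $S'$ had an ear of length 2. Hence $I$ is a single vertex $x$, of color $i$, and $xv$ was a clash for $S'$, a contradiction. If it sees $i\pm1$ in $I$, then the last ear has length 4 and its middle vertex is not adjacent to $v$. This middle vertex has degree 2, again a contradiction.

So no vertex is a clash, and some edge $xy$ is. Extend $\varphi$ to $x$, say with color $i$. As $y$ is not good, $J(y)=\{i-1,i+1\}$. Symmetrically $|J(x)|=2$, so $J(x)=\{i-1,i+1\}$ too. Since $xy$ was not a clash for $S'$, both colors $i\pm1$ occur in $I$. Hence the last ear has length 4 and its middle vertex has color $i$. It is adjacent to neither $x$ nor $y$, so it has degree 2, a contradiction.

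\paragraph{Case 2: the process stops with no clash and no ear.}
Let $A_i=\{x\notin S : J(x)=\{i\}\}$, let $A=\bigcup_i A_i$, and let $R=V(G)\setminus(S\cup A)$. The set $A$ is nonempty, since $G$ is connected and not colorable. Edges inside $A$ join sets with consecutive indices. No vertex outside $S$ has neighbors in both $A_i$ and $A_{i+1}$, as this would give an ear.

By (S2), each vertex of $S_j$ has a neighbor in $S_{j+1}$. So every $a\in A_i$ starts an induced path $(a,s_i,s_{i+1},s_{i+2},s_{i+3})$ with $s_j\in S_j$. For $x\notin S$, we use (S1) to assume that every coloring of $G-x$ agrees with $\varphi$ on $S$. In such a coloring, all neighbors of a vertex of $A_i\setminus\{x\}$ have colors in $\Gamma_i$.

\begin{claim}
Every component of $G[R]$ is a single edge.
\end{claim}
\begin{claimproof}
An isolated vertex of $G[R]$ has all its neighbors in some $A_{i-1}\cup A_{i+1}$. Their colors lie in $\Gamma_i$, so the vertex would be good.

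Let $K$ be a component with an edge, and let $a\in A_i$ have a neighbor in $K$. The set $K\cap N(a)$ is independent. So is $K\setminus N(a)$: otherwise there is an induced path $(t,v,u,a)$ with $t,v,u\in K$, and $s_i,\dots,s_{i+3}$ extend it to an induced $P_8$. Thus $K$ is bipartite, and $K\cap N(a)$ is one of its sides for every such $a$. Mapping $K$ onto one of its edges is then a homomorphism from $G$ to an induced subgraph, so $K$ is that edge.
\end{claimproof}

For $r\in R$, let $r'$ denote its unique neighbor in $R$.

\begin{claim}\label{cl:dominate}
If $r\in R$ has a neighbor $a\in A_i$, then every $y\in A_{i-2}\cup A_{i+2}$ is adjacent to $r$ or $r'$.
\end{claim}
\begin{claimproof}
By symmetry let $y\in A_{i-2}=A_{i+3}$. By (S2), we can take a shortest path $P$ from $N(a)$ to $N(y)$ in $G[S\setminus S_{i+4}]$. It meets each of $S_i,\dots,S_{i+3}$. So the path $(r',r,a,P,y)$ has at least eight vertices, and its only possible chords are $yr$ and $yr'$.
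\end{claimproof}

\begin{claim}\label{cl:sign}
If $A_i\ne\emptyset$, then there is $\varepsilon\in\{1,-1\}$ such that $A_{i+\varepsilon}=\emptyset$ and some $r\in R$ has neighbors in both $A_i$ and $A_{i-2\varepsilon}$.
\end{claim}
\begin{claimproof}
Take $x\in A_i$ and color $G-x$. As $x$ is not good, it has a neighbor $r$ whose color lies outside $\Gamma_i$, say $i+\varepsilon$. The neighbors of $x$ in $S\cup A$ have colors in $\Gamma_i$, so $r\in R$. Having degree at least 3, $r$ has a neighbor in $A_j\setminus\{x\}$ for some $j\in\{i,i\pm2\}$. Then $i+\varepsilon\in\Gamma_j$, which forces $j=i-2\varepsilon$.

Suppose that $y\in A_{i+\varepsilon}=A_{j-2\varepsilon}$. It is not adjacent to $r$, which has a neighbor in $A_i$. So it is adjacent to $r'$ by Claim~\ref{cl:dominate}. This gives a walk of length 3 in $G-x$ from $r$ to $S_{i+\varepsilon}$, contradicting the color of $r$.
\end{claimproof}

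By Claim~\ref{cl:sign} and symmetry, $A_4=\emptyset$ and some $r\in R$ has neighbors in both $A_0$ and $A_2$. The same claim for $i=2$ gives $A_3=\emptyset$, and then for $i=1$ it gives $A_1=\emptyset$. The roles of $A_0$ and $A_2$ are now symmetric, so assume that $r'$ has a neighbor $a\in A_0$.

Let $x\in A_2$ be a neighbor of $r$. It has no neighbor in $A$, and its neighbors in $S$ have color $2\in\Gamma_0$. As $x$ is not good, it has a neighbor $u\in R$ with no neighbor in $A_0$. Then $u\notin\{r,r'\}$, and $a$ is adjacent to $u'$ by Claim~\ref{cl:dominate}. Now $(r',a,u',u,x,s_2,s_3,s_4)$ is an induced $P_8$, a contradiction.
\end{proof}

\subsection{The cycle}
The \emph{Wagner graph} $W$ has vertex set $\Z_8$, with $i$ adjacent to $i\pm1$ and $i+4$.

\begin{lemma}\label{lem:cycle}
The graph $G$ contains a cycle $Z=z_0z_1\dots z_{n-1}$ with $n\ge8$ and $n\equiv3\pmod5$, such that every chord splits $Z$ into two paths of length $4$ modulo $5$. If $n=8$, then there is a homomorphism $f\colon G\to W$ with $f(z_i)=i$ for all $i$.
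\end{lemma}
\begin{proof}
Let $v$ be good. Color $G-v$ so that $N(v)$ uses only colors in $\Gamma_3=\{0,1,3\}$, and let $N_i$ be the set of neighbors of $v$ of color $i$. Direct each edge of $G-v$ from color $i$ to color $i+1$.

Let $X$ be the set of vertices reachable from $N_0$ by directed paths, including $N_0$ itself. Every edge between $X$ and its complement points into $X$. So subtracting 2 from all colors on $X$ gives another coloring. If $X\cap N_1=\emptyset$, this coloring uses only $1$ and $3$ on $N(v)$, and so extends to $G$, which is impossible.

Hence there is a shortest directed path $(z_0,\dots,z_{n-2})$ from $N_0$ to $N_1$. Put $z_{n-1}=v$. For $i\le n-2$ the vertex $z_i$ has color $i$, so $n\equiv3\pmod 5$, and $n\ne3$. As the path is shortest, a chord $z_iz_j$ with $i<j\le n-2$ is directed backwards, and a chord $z_iv$ has $z_i\in N_3$. In both cases the difference of the indices is $4$ modulo $5$. The other path then has length $n-4\equiv4\pmod5$.

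Let $n=8$. Define $f(v)=7$. A vertex of color $0$ goes to $0$ if it lies in $N_0$, and to $5$ otherwise. A vertex of color $1$ goes to $1$ if it has a neighbor in $N_0$, and to $6$ otherwise. Colors $2,3,4$ go to $2,3,4$. Triangle-freeness gives $f(N_1)=\{6\}$. So every edge goes to one of $01$, $15$, $56$, $12$, $26$, $23$, $34$, $04$, $45$, $07$, $67$, $37$, all of which are edges of $W$. Finally $z_5\notin N_0$ by the choice of the path, so $f(z_i)=i$ for all $i$.
\end{proof}

\section{Cycles of length 8}\label{sec:eight}

\begin{lemma}\label{lem:eight}
If $n=8$ in Lemma~\ref{lem:cycle}, then $G$ is one of the six small graphs.
\end{lemma}
\begin{proof}
Suppose it is not. We will color $G$. Call a cycle $z_0\dots z_7$ \emph{tight} if $f(z_i)=i$ for all $i$. We use the following facts.
\begin{itemize}
\item Two distinct vertices of $W$ have a common neighbor only if they differ by $\pm2$ or $\pm3$. The only common neighbor of $j-1$ and $j+1$ is $j$.
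\item The only walks of length 4 from $0$ to $4$ in $W$ are $(0,1,2,3,4)$ and $(0,7,6,5,4)$.
\item Chords of tight cycles join opposite vertices. So no tight cycle has two chords, since it would span $G$ and $G$ would be small.
\item If $x$ is outside a tight cycle and has three neighbors on it, they are $z_{j-1},z_{j+1},z_{j+4}$, where $j=f(x)$. Replacing $z_j$ by $x$ gives a tight cycle with the chord $xz_{j+4}$.
\end{itemize}

\paragraph{Case 1: no tight cycle has a chord.}
A vertex with just one neighbor on a tight cycle would give an induced $P_8$. So every vertex has zero or two neighbors on every tight cycle. Fix one, $Z$. By Observation~\ref{obs:parity}, no vertex outside $Z$ is adjacent to both $z_{j-1}$ and $z_{j+1}$. Hence every vertex outside $Z$ with a neighbor on $Z$ lies in one of the sets $E_i=\{x : N(x)\cap Z=\{z_i,z_{i+3}\}\}$.

Suppose that $x\in E_0$ and $y\in E_2$. They are not adjacent, as otherwise $z_0\dots z_5yx$ would be a non-colorable 8-cycle with the chords $yz_2$ and $xz_3$. So $Z\cup\{x,y\}$ induces $O_{10}$, and $G=O_{10}$, a contradiction. Thus one of $E_i,E_{i+2}$ is empty for every $i$. After a rotation, only $E_0,E_1,E_4,E_5$ can be nonempty.

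Color $Z$ as in~\eqref{eq:fold}. Give color $4$ to $E_0\cup E_5\subseteq N(z_0)$ and color $0$ to $E_1\cup E_4\subseteq N(z_4)$. Both sets are independent, so this is a partial coloring. The uncolored vertices are independent too. Otherwise, by connectivity, some uncolored edge $tr$ has $r$ adjacent to a vertex $x\in E_i$, and $(t,r,x,z_{i+3},\dots,z_{i+7})$ is an induced $P_8$.

Suppose that an uncolored vertex $r$ has neighbors $x$ of color $4$ and $y$ of color $0$. By symmetry, $f$ maps $(z_0,x,r,y,z_4)$ to $(0,1,2,3,4)$. Then $x$ is not adjacent to $z_3$, so $x\in E_5$. The tight cycle $z_0xryz_4z_5z_6z_7$ has the chord $xz_5$, a contradiction. Hence the coloring extends to $G$.

\paragraph{Case 2: some tight cycle has a chord.}
After a rotation the chord is $z_0z_4$. Let $T$ be the set of vertices on 5-cycles through this edge, and let $T_j=T\cap f^{-1}(j)$. Each such 5-cycle runs through $T_1,T_2,T_3$ or through $T_5,T_6,T_7$. Any two 5-cycles of different kinds form a tight cycle with the chord $z_0z_4$, which we call a \emph{frame}. The situation is symmetric under $j\mapsto-j$ and $j\mapsto4-j$.

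Give $T_0,\dots,T_7$ the colors~\eqref{eq:fold}, and call this map $\psi$. It is a coloring of $G[T]$, because no frame has a second chord.

\begin{claim}\label{cl:frame}
Let $Z$ be a frame and $x\notin T$. Then $N(x)\cap Z$ is contained in one of $\{z_1,z_4,z_7\}$, $\{z_0,z_3,z_5\}$, $\{z_2\}$, $\{z_6\}$, and is not a single vertex of odd index.
\end{claim}
\begin{claimproof}
The indices of two neighbors of $x$ differ by $\pm2$ or $\pm3$. The pairs $02$, $13$, $24$, $46$, $57$, $06$ would put $x$ in $T$. The pairs $25$, $27$, $16$, $36$ would give a spanning copy of $O_9$. As $G\ne O_9$, the vertex $x$ would then have a third neighbor on $Z$. Since $f(x)\notin\{0,4\}$, we would get a tight cycle with two chords. The remaining pairs form the triangles $147$ and $035$. Finally, if $N(x)\cap Z=\{z_1\}$, then $(x,z_1,\dots,z_7)$ is an induced $P_8$.
\end{claimproof}

Let $Y_0$ be the set of vertices outside $T$ with a neighbor in $T_1\cup T_7$. Define $Y_4$ likewise with $T_3\cup T_5$. Apply Claim~\ref{cl:frame} to all frames through a given neighbor of a vertex in $Y_0$. This shows that
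\begin{equation}\label{eq:Y}
\text{every vertex of $Y_0$ is adjacent to $z_4$ or to all of $T_1\cup T_7$.}
\end{equation}
So, by the same claim, the neighbors of $Y_0$ in $T$ lie in $T_1\cup T_4\cup T_7$. In particular, $Y_0\cap Y_4=\emptyset$. By~\eqref{eq:Y}, any two vertices of $Y_0$ have a common neighbor, so $Y_0$ is independent. Symmetric statements hold for $Y_4$. Hence giving color $0$ to $Y_0$ and color $4$ to $Y_4$ extends $\psi$ to a coloring of $G[D]$, where $D=T\cup Y_0\cup Y_4$.

\begin{claim}\label{cl:extend}
No vertex $u\notin D$ has two neighbors in $D$ with consecutive colors.
\end{claim}
\begin{claimproof}
As $u$ sees neither color $1$ nor color $3$, the two neighbors would be $x\in Y_0\cup\{z_0\}$ and $y\in Y_4\cup\{z_4\}$. If $xz_4$ and $yz_0$ are both edges, then $z_0yuxz_4$ is a 5-cycle and $u\in T$. So by symmetry $x$ is not adjacent to $z_4$, and~\eqref{eq:Y} gives $f(x)=0$. Also, $y$ is adjacent to $z_0$ or $f(y)=4$. Either way $f(x)$ and $f(y)$ are adjacent in $W$, so they have no common neighbor.
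\end{claimproof}

Let $L$ be the set of non-isolated vertices of $G-D$. By Claim~\ref{cl:extend}, it suffices to extend $\psi$ to $L$. Consider any $a\in L$, and let $b\in L$ be a neighbor of $a$.

First, $a$ has no neighbor in $T_2\cup T_6$. Indeed, suppose that $a$ is adjacent to the vertex $z_2$ of a frame $Z$. By Claim~\ref{cl:frame} it has no other neighbor on $Z$. If $b$ is adjacent to $z_6$, then by the same claim $Z\cup\{a,b\}$ induces $O_{10}$, a contradiction. Otherwise $N(b)\cap Z$ is a proper subset of $\{z_0,z_4\}$. Then one of $(b,a,z_2,z_3,z_4,z_5,z_6,z_7)$ and $(b,a,z_2,z_1,z_0,z_7,z_6,z_5)$ is an induced $P_8$.

Now delete a vertex of $T_2$, and take a coloring $\chi$ of the rest of $G$ with $\chi(z_0)=0$ and $\chi(z_4)=4$. It agrees with $\psi$ on $T_5\cup T_6\cup T_7$. We claim that $\chi$ on $L$ and $\psi$ on $D$ fit together. By symmetry we only need to check an edge $ax$ with $x\in Y_0$. If $a$ is adjacent to $z_0$, then $\chi(a)=\pm1$, as required. So assume that it is not.
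\begin{itemize}
\item If $x$ is not adjacent to $z_4$, take any frame. By~\eqref{eq:Y}, $x$ is adjacent to $z_1$, and by Claim~\ref{cl:extend}, $a$ is not adjacent to $z_4$. So $(a,x,z_1,\dots,z_6)$ is an induced $P_8$.
\item If $x$ is adjacent to $z_4$ and has no neighbor in $T_7$, take a frame with $z_1\in N(x)$. The vertex $b$ is not adjacent to $z_0$, since the cycle $z_0baxz_4$ would put $a$ in $T$. So $(b,a,x,z_1,z_0,z_7,z_6,z_5)$ is an induced $P_8$.
\end{itemize}
Hence $x$ is adjacent to $z_4$ and to a vertex of $T_7$. This forces $\chi(x)=0=\psi(x)$, so the edge $ax$ is properly colored. Thus $G$ is colorable, a contradiction.
\end{proof}

\section{Cycles of length at least 13}\label{sec:long}
In this section we only use that the subgraph induced by $Z$ is $P_8$-free.

\begin{lemma}\label{lem:long}
In Lemma~\ref{lem:cycle} we have $n\le13$.
\end{lemma}
\begin{proof}
Suppose that $n\ge18$, and write $i$ for $z_i$, with indices modulo $n$. If $0<j-i\le13$, then $i$ and $j$ can be adjacent only when $j-i\in\{1,4,9\}$. Let $K$ be the set of those $k$ that are adjacent to $k+4$.

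Any four consecutive indices include an element of $K$, since no eight consecutive vertices induce a path. No two elements of $K$ differ by 6 or 7. Indeed, if $0,6\in K$, then $(-2,-1,0,4,5,6,10,11)$ is induced, and if $0,7\in K$, then $(-1,0,4,5,6,7,11,12)$ is induced.

Some three consecutive indices avoid $K$. Otherwise, let $0\in K$. Then $6,7\notin K$, so $5,8\in K$. Hence $-2,-1,1,2\notin K$, so both $3$ and $-3$ are in $K$, and they differ by 6.

So we may assume that $0,4\in K$ and $1,2,3,6,7\notin K$. The path $(1,2,3,4,8,9,10,11)$ has a chord, which joins $1$ to $10$ or $2$ to $11$. Accordingly, $(10,1,2,\dots,7)$ or $(10,11,2,3,\dots,7)$ is an induced $P_8$.
\end{proof}

If $n=13$, then renaming $z_i$ as $3i\in\Z_{13}$ shows that $Z$ induces some $H_M$. Distances between elements of $\Z_{13}$ are understood cyclically.

\begin{lemma}\label{lem:thirteen}
If $H_M$ is $P_8$-free, then $M$ is equivalent to a member of $\cM$.
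\end{lemma}
\begin{proof}
The set $M$ obeys the following rules, together with their translates and reflections. If a rule fails, then the path in its row is an induced $P_8$.
\begin{center}
\begin{tabular}{clll}
\hline
rule & if $M$ contains & then $M$ contains & path\\
\hline
R1 & $-1,1$ & $0$ or $6$ & $(0,1,4,7,6,9,12,2)$\\
R2 & $0,3$ & $8$ & $(4,1,11,8,9,6,3,0)$\\
R3 & $0,3,4$ & $5$ & $(4,1,11,8,5,6,3,0)$\\
R4 & $-1,0,1$ & $4$ or $-4$ & $(0,10,9,12,2,5,4,1)$\\
R5 & $0,4$ & $3$, $8$, or $9$ & $(5,8,9,10,0,3,4,1)$\\
R6 & $0,4$ & $3$, $8$, or $12$ & $(1,4,3,0,12,9,8,5)$\\
R7 & $0,3,6,9$ & (impossible) & $(1,4,7,10,0,3,6,9)$\\
\hline
\end{tabular}
\end{center}

\paragraph{Case 1: distance 4 does not occur in $M$.}
By R4, $M$ has no three consecutive elements. So by R1, $i\pm1\in M$ implies that both $i\pm6$ are in $M$.

Suppose that distance 2 occurs, say $\pm1\in M$. Then $\pm6\in M$ and $0\notin M$. Distance 4 excludes $\pm2,\pm3,\pm5$. Also $\pm4\notin M$, since $4,6\in M$ would give $11=-2\in M$. Hence $M=\{\pm1,\pm6\}$.

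Suppose next that distance 3 occurs and distance 2 does not. By R2 we may assume that $\{0,3,8\}\subseteq M$. Every other residue is at distance 2 or 4 from one of these three, so $M=\{0,3,8\}$.

Otherwise, $M$ consists of runs of one or two consecutive elements, at distance at least 5 from each other. There are at most two runs, which gives the first eight members of $\cM$.

\paragraph{Case 2: distance 4 occurs in $M$.}
We claim that $M$ contains a translate of $\{0,3,4\}$. Suppose not, and let $i,i+4\in M$. Then $i+3\notin M$. If $i+8\notin M$, then R5 and R6 give $\{i+9,i+12,i+13\}\subseteq M$, which is such a translate. So $i+8\in M$. Repeating this gives $M=\Z_{13}$, which is absurd.

By R2 and R3, $M$ contains a translate of $\{0,3,4,5,8\}$, so we may assume that $B\subseteq M$. Note that $B=-B$. If $3\in M$, then two applications of R3 give $5,6\in M$, contradicting R7. So $\pm3\notin M$. If $2\in M$, then R1 for the pair $2,4$ gives $3\in M$ or $-3\in M$. So $\pm2\notin M$. Now $5\in M$ implies $6\in M$ by R3, and $6\in M$ implies $5\in M$ by R1 for the pair $4,6$. The same holds for $-5$ and $-6$. Finally, $5$ and $-5=8$ are not both in $M$, since the reflection of R3 for $8,5,4$ would give $3\in M$. Hence $M$ is $B$, $B\cup\{5,6\}$, or $B\cup\{-5,-6\}$.
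\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:verify}
It remains to examine the graphs on the list.

\begin{lemma}\label{lem:obstruction}
The twelve graphs $H_M$ with $M\in\cM$ are pairwise non-isomorphic minimal obstructions.
\end{lemma}
\begin{proof}
Call the 13-cycle formed by the long edges the \emph{rim}. After deleting a vertex, color the other twelve $0,1,2,3,4,0,\dots$ along the rim. This is a coloring, since short edges join vertices 4 or 9 steps apart.

Five steps from $\{\pm1,\pm3\}$ sum to $0$ modulo 13 only if, up to sign and order, they are $1,3,3,3,3$. So the 5-cycles of $H_M$ are $(i,i+1,i+4,i+7,i+10)$ for $i\notin M$. Each uses four consecutive rim edges, and replacing $i$ by $i+3$ shifts them by one. No $M\in\cM$ contains a progression $i,i+3,i+6$, apart from the single progression $6,9,12$ in $B\cup\{5,6\}$. Therefore the 5-cycles cover all edges, and can be ordered so that each shares an edge with the next.

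It follows that, up to reversal, exactly one orientation makes every 5-cycle directed, namely $i\to i+1$ and $i\to i+3$. A coloring would yield such an orientation in which all directed cycles have length divisible by 5. But the rim is directed, so $H_M$ is not colorable.

A directed 13-cycle with $k$ long edges satisfies $3k+(13-k)\equiv0\pmod{13}$, so $k\in\{0,13\}$. Thus for $M\ne\emptyset$ the rim is the only one, and isomorphisms preserve it. Hence isomorphic graphs come from equivalent sets. The members of $\cM$ are pairwise inequivalent, as their cyclic sequences of gaps differ.
\end{proof}

\begin{lemma}\label{lem:free}
For every $M\in\cM$ the graph $H_M$ is $P_8$-free.
\end{lemma}
\begin{proof}
Call $i$ a \emph{center} if $B+i\subseteq M$ and $i\pm3\notin M$. Every $M\in\cM$ obeys R1 and R2, and also the following rule: of two elements at distance 4, one is a center, and of three consecutive elements, the middle one is a center. This last rule concerns only $B$, with center $0$, and $B\cup\{5,6\}$, with centers $0$ and $5$.

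Write $e_i=\{i,i+1\}$ and $g_i=\{i-1,i+2\}$. If $i$ is a center, then the edges $g_{i-2}$ and $g_{i+2}$ have the same set of outside neighbors, namely $\{i+3,i+7,i+11\}$. On the other hand, the first, fourth, and seventh edges of an induced $P_8$ form an induced matching, and have pairwise different sets of outside neighbors. So it suffices to show that every induced matching with three edges contains $g_{i-2}$ and $g_{i+2}$ for some center $i$.

Two edges of an induced matching are disjoint and are not joined by a long edge. So the distance between their indices is $5$ or $6$ for two short edges, is $0$, $3$, or $6$ for a short and a long edge, and is $1$, $2$, $4$, or $5$ for two long edges. Up to translation and reflection this leaves the eight triples below. The middle columns record which short edges must be absent or present.
\begin{center}
\begin{tabular}{llll}
\hline
matching & in $M$ & not in $M$ & consequence\\
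\hline
$e_0,e_6,g_0$ & $-1,1$ & $0,6$ & R1 fails\\
$e_0,g_6,g_7$ & $5,8$ & $0$ & R2 fails\\
$e_0,e_6,g_3$ & $1,5$ & $0,6$ & neither $1$ nor $5$ is a center\\
$g_0,g_1,g_2$ & $-1,0,1,2,3$ & & $0$ is not a center\\
\hline
$e_0,g_3,g_7$ & $1,5$ & $0$ & $5$ is a center, as $1$ is not\\
$g_0,g_1,g_5$ & $-1,2,3$ & & $3$ is a center, as $-1$ is not\\
$g_0,g_2,g_4$ & $1,2,3$ & & $2$ is a center\\
$g_0,g_4,g_8$ & $2,6$ & & $2$ or $6$ is a center\\
\hline
\end{tabular}
\end{center}
The first four rows are impossible, and the last four contain the required pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\ne K_3$ be a $P_8$-free minimal obstruction. By Lemmas~\ref{lem:cycle} and~\ref{lem:long}, $n\in\{8,13\}$. If $n=8$, then $G$ is small by Lemma~\ref{lem:eight}. If $n=13$, then by Lemma~\ref{lem:thirteen} the cycle $Z$ induces $H_M$ for some $M\in\cM$. This graph is not colorable by Lemma~\ref{lem:obstruction}, so it is all of $G$. Thus $G$ is on the list.

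Conversely, $K_3$ is a $P_8$-free minimal obstruction, and Lemmas~\ref{lem:obstruction} and~\ref{lem:free} deal with the graphs $H_M$. The six small graphs are not colorable. They differ in their numbers of vertices or edges, except for the two with ten edges, only one of which has adjacent vertices of degree 2.

The small graphs are $P_8$-free. Those on eight vertices contain cycles, and deleting a vertex from $O_9$ leaves at least eight edges. An induced $P_8$ in $O_{10}$ must omit a vertex from the closed neighborhood of each of $z_0,z_2,z_4,z_6$. It omits only two vertices, so these are $z_1,z_5$ or $z_3,z_7$. In both cases the remaining vertices form a cycle.

Finally, the small graphs are minimal. In those on eight vertices, delete a vertex and color the rest $0,1,2,3,4,0,1$ along the 8-cycle. A proper induced subgraph of $O_9$ or $O_{10}$ is triangle-free and $P_8$-free, and its cycle space has dimension at most 2. For every graph on the list other than $K_3$ this dimension is at least 3. So, by the first paragraph, the subgraph contains no minimal obstruction and is colorable.

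Altogether there are $1+6+12=19$ graphs.
\end{proof}

\section{Conclusion}
The proof of Lemma~\ref{lem:cycle} works for any triangle-free minimal obstruction with a good vertex, whether or not it is $P_8$-free. This suggests an approach to the cases $9\le t\le12$, which are left open in~\cite{GJORS}. A first question is whether every $P_9$-free minimal obstruction to $C_5$-coloring has a good vertex.

\end{document}
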